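# A short martingale proof of the fine-mesh limit of the vertex-reinforced jump process on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu, Sabot and Tarrès proved that the vertex-reinforced jump process on a fine one-dimensional lattice converges, jointly with its local times, to the linearly reinforced motion built from the Bass–Burdzy flow. Their proof represents the process as a walk in a random environment and takes scaling limits of the environment and of the walk. We give a direct proof from the jump rates. Each edge carries a martingale whose bracket is half the decrease of the resistance of that edge, and is therefore bounded for all time. Summing these martingales over an interval gives tightness of the local times. Summing them over the line gives the Brownian motion that drives the flow.

## 1. Introduction

### 1.1 The theorem

Fix a continuous initial profile $\varphi:\mathbb R\to(0,\infty)$ such that
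$$\sigma(x)=\int_0^x\varphi(z)^{-2}\,dz$$
maps $\mathbb R$ onto $\mathbb R$. These are the functions $L_0$ and $S_0$ of [LST20].

**The discrete process.** For $0<h\le1$, the vertex-reinforced jump process (VRJP) $X^h$ on $h\mathbb Z$ starts at $0$. At time $t$ it jumps from $x$ to $x\pm h$ at rate
$$\frac{L^h_t(x\pm h)}{2h^2},\qquad\text{where}\quad L^h_t(x)=\varphi(x)+\frac1h\int_0^t\mathbf 1_{\{X^h_s=x\}}\,ds. \tag{1}$$
It is defined up to its explosion time $\zeta^h\in(0,\infty]$. Functions on $h\mathbb Z$ are extended to $\mathbb R$ by linear interpolation.

**The limit.** Let $B$ be a standard Brownian motion. The convergent Bass–Burdzy flow is the solution of
$$\Psi_u(y)=y+\int_0^u\operatorname{sgn}\big(B_v-\Psi_v(y)\big)\,dv. \tag{2}$$
The definition of the limit rests on the following almost sure properties, due to Bass and Burdzy [BB99] and Hu and Warren [HW00]. The flow is jointly continuous, each $\Psi_u$ is an increasing $C^1$-diffeomorphism of $\mathbb R$, and $\xi_u=\Psi_u^{-1}(B_u)$ has jointly continuous occupation densities $\Lambda_u(y)$.

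The integrand in (2) equals $\operatorname{sgn}(\xi_v-y)$. Hence $\Psi_u(y)=y+\int\operatorname{sgn}(z-y)\Lambda_u(z)\,dz$, and so $\Psi_u'=1-2\Lambda_u$. Put
$$\eta_u=\sigma^{-1}(\xi_u),\qquad \lambda_u(x)=\frac{\varphi(x)}{\sqrt{1-2\Lambda_u(\sigma(x))}},\qquad T(u)=\int_0^u\lambda_v(\eta_v)^3\,dv .$$
In terms of the flow,
$$\eta_u=(\Psi_u\circ\sigma)^{-1}(B_u),\qquad \lambda_u^{-2}=(\Psi_u\circ\sigma)'. \tag{3}$$
The *linearly reinforced motion* (LRM) $X$ driven by $B$, and its occupation profile $L$, are defined in [LST20, Definition 1.1] by
$$X_{T(u)}=\eta_u,\qquad L_{T(u)}=\lambda_u .$$
We check in Section 6 that $T(\infty)=\infty$ almost surely, so they are defined for all times.

**Theorem.** *Let $t_0>0$. As $h\to0$, we have $\mathbb P(\zeta^h>t_0)\to1$, and*
$$\big(X^h_t,L^h_t(x)\big)_{t\le t_0,\ x\in\mathbb R}\ \longrightarrow\ \big(X_t,L_t(x)\big)_{t\le t_0,\ x\in\mathbb R}$$
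*in law, for the topology of uniform convergence on compact sets.*

The left side may be defined arbitrarily on $\{\zeta^h\le t_0\}$. We regard both sides as elements of $D[0,t_0]\times C([0,t_0]\times\mathbb R)$. Since $X$ is continuous, the Skorokhod and uniform topologies on the first factor give the same statement.

For $h=2^{-n}$ this is the main theorem of Lupu, Sabot and Tarrès [LST20, Theorem 1.3], with the same hypotheses on $\varphi$.

### 1.2 The known proof

To my knowledge, the only previous proof is the one in [LST20]. It has four stages.

1. The VRJP is a time change of a Markov jump process in an explicit random environment. This is a theorem of Sabot and Tarrès [ST15]. The one-dimensional mixing law goes back to Davis and Volkov [DV02].
2. The environment converges to a Brownian potential with drift.
3. The walks in these environments are embedded in a Brownian motion. This shows that they converge, with their local times, to a diffusion in that potential. Undoing the time change gives a limit for the VRJP.
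4. A time-dependent scale function and a martingale central limit theorem identify that limit with the LRM.

Stages 1–3 supply what stage 4 needs: tightness, and the locally uniform convergence $L^h_t(x+h)/L^h_t(x)\to1$. For a companion self-repelling process, the introduction of [LST21] names these same two points as the obstacle to a direct proof.

### 1.3 What is new

We replace stages 1–3 by an elementary estimate on the local times, uniform in the mesh and in time (Lemmas 1 and 2). No mixture representation, random environment, auxiliary diffusion or Brownian embedding is used, and no earlier result on the VRJP is assumed. The martingale, clock and scale function needed in stage 4 are obtained by summing the edge quantities of Lemma 1.

Apart from the facts above, which are needed to state the theorem, the proof uses only textbook probability. The two main tools are the following.

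* **Burkholder–Davis–Gundy (BDG) inequality.** A local martingale $N$ with $N_0=0$ satisfies $\mathbb E\sup_tN_t^4\le C\,\mathbb E\big([N]_\infty^2\big)$, where $C$ is universal.
* **Martingale central limit theorem** [EK86, Theorem 7.1.4]. Suppose that $B^h_u$ and $(B^h_u)^2-u$ are martingales starting at $0$, and that the jumps of $B^h$ are bounded by constants tending to $0$. Then $B^h$ converges in law to standard Brownian motion.

Several ideas are borrowed. The time-dependent scale function and the plan of Sections 4 and 5 come from [LST20, Section 4]. On a graph with two vertices, the martingale of Lemma 1 is, up to normalisation, the martingale part of a functional used by Collevecchio, Nguyen and Volkov [CNV22] to study recurrence and localisation. Section 3 follows the pattern of the classical proof that Brownian local time is continuous [RY99, Section VI.1].

The longer route of [LST20] also describes the LRM as a diffusion in a random potential. That is a separate theorem, which we neither use nor reprove.

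## 2. One martingale for each edge

Until Section 6 we assume that
$$K^{-1}\le\varphi\le K\quad\text{for some constant }K.$$
The total jump rate up to time $t$ is then at most $h^{-2}(K+t/h)$, so there is no explosion. Constants $C$ depend only on $K$. In Sections 2–4 we usually omit the superscript $h$.

Label each edge by its midpoint $e$, and write $e^\pm=e\pm h/2$ for its endpoints. For sites $x$ and edges $e$, define
$$\ell_t(x)=\log\frac{L_t(x)}{\varphi(x)},\qquad r_t(e)=\frac{h}{L_t(e^-)L_t(e^+)},\qquad a_t(e)=\frac{r_0(e)-r_t(e)}2 .$$
We call $r_t(e)$ the resistance of $e$. It is continuous and nonincreasing in $t$, and $K^{-2}h\le r_0(e)\le K^2h$. With dots denoting right derivatives in time,
$$\dot\ell_t(x)=\frac{\mathbf 1_{\{X_t=x\}}}{hL_t(x)},\qquad \dot a_t(e)=\frac{r_t(e)}2\big(\dot\ell_t(e^-)+\dot\ell_t(e^+)\big). \tag{4}$$

Finally, let
$$J_t(e)=\int_0^t r_s(e)\,d\mathbf 1_{\{X_s>e\}} .$$
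Thus $J(e)$ gains $r_s(e)$ when $X$ crosses $e$ to the right at time $s$, and loses $r_s(e)$ when $X$ crosses $e$ to the left.

**Lemma 1.** *For every edge $e$ and every $t$, we have $|J_t(e)|\le r_0(e)$. The processes*
$$m_t(e)=J_t(e)+\tfrac12\big(\ell_t(e^+)-\ell_t(e^-)\big)$$
*are pairwise orthogonal local martingales, with predictable brackets*
$$\langle m(e)\rangle_t=a_t(e)\le \tfrac12 r_0(e).$$

*Proof.* Successive crossings of $e$ have opposite directions. So $J_t(e)$ is an alternating sum whose terms decrease in absolute value and are at most $r_0(e)$. This gives the first claim.

By (1) and (4), the intensity of jumps from $e^\mp$ to $e^\pm$ is
$$\mathbf 1_{\{X_t=e^\mp\}}\frac{L_t(e^\pm)}{2h^2}=\frac{\dot\ell_t(e^\mp)}{2r_t(e)} .$$
Such a jump changes $J(e)$ by $\pm r_t(e)$. The compensator of $J(e)$ is therefore $\frac12(\ell_t(e^-)-\ell_t(e^+))$, so $m(e)$ is a local martingale. Its bracket grows at rate
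$$r_t(e)^2\,\frac{\dot\ell_t(e^-)+\dot\ell_t(e^+)}{2r_t(e)}=\dot a_t(e).$$
The processes $m(e)$ have finite variation and no common jumps, so they are orthogonal. ∎

## 3. Summing over an interval: tightness

Let $D(x,y)=\sup_{t\ge0}|\ell_t(y)-\ell_t(x)|$.

**Lemma 2.** *For all real $x,y$ with $|x-y|\le1$,*
$$\|D(x,y)\|_4\le C|x-y|^{1/2}. \tag{5}$$
*The family $(\ell^h)_{0<h\le1}$ is tight in $C([0,\infty)\times\mathbb R)$.*

*Proof.* First let $x<y$ be sites, and put
$$N=\sum_{x<e<y}m(e),\qquad R=\sum_{x<e<y}r_0(e)\le K^2(y-x).$$
The terms $\ell_t(e^+)-\ell_t(e^-)$ telescope, so Lemma 1 gives
$$D(x,y)\le2\sup_t|N_t|+2R,\qquad \langle N\rangle_\infty\le R,\qquad |\Delta N|\le R.$$
The local martingale $[N]-\langle N\rangle$ has quadratic variation $\sum(\Delta N)^4\le R^2[N]_\infty$, whose expectation is at most $R^3$. Hence $\mathbb E([N]_\infty^2)\le2R^2+2R^3$, and the BDG inequality gives (5) for sites.

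If $x$ and $y$ lie in the same lattice cell, linear interpolation gives
$$\|D(x,y)\|_4\le \frac{|x-y|}{h}\,Ch^{1/2}\le C|x-y|^{1/2}.$$
Any interval splits into a lattice interval and at most two such pieces, so (5) holds in general.

Now fix an integer $A\ge1$, and let $\omega(\delta)$ be the supremum of $D(x,y)$ over $x,y\in[-A,A]$ with $|x-y|\le\delta$. Kolmogorov's dyadic chaining and (5) give
$$\mathbb E\,\omega(2^{-j})\le2\sum_{k\ge j}\mathbb E\max_{x\in2^{-k}\mathbb Z\cap[-A,A)}D(x,x+2^{-k})\le C\sum_{k\ge j}(A2^k)^{1/4}2^{-k/2}\le CA^{1/4}2^{-j/4}.$$

Regularity in time follows from this regularity in space. For $s\le t$ the function $\ell_t-\ell_s$ is nonnegative, and by (4) its integral over $\mathbb R$ is
$$h\sum_{x\in h\mathbb Z}\big(\ell_t(x)-\ell_s(x)\big)\le K(t-s).$$
Given $x\in[-A,A]$ and $\delta\le1$, average this function over a subinterval of $[-A,A]$ of length $\delta$ that contains $x$. This gives
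$$0\le\ell_t(x)-\ell_s(x)\le K\delta+2\omega(\delta)\qquad\text{whenever }0\le t-s\le\delta^2 .$$
Since $\ell_0=0$, the Arzelà–Ascoli criterion gives tightness. ∎

## 4. Summing over the line: the flow and its driver

Define
$$M_t=\sum_e m_t(e)=\sum_eJ_t(e),\qquad U(t)=\sum_ea_t(e).$$
Up to the $k$-th jump of $X$, only a fixed finite set of edges contributes. The two expressions for $M$ agree by telescoping. By Lemma 1, $M$ is a local martingale with bracket $U$, and its jumps are at most $K^2h$ in size.

Let $S_0$ be the function on $h\mathbb Z$ with $S_0(0)=0$ and $S_0(e^+)-S_0(e^-)=r_0(e)$. Set
$$S_t(x)=S_0(x)+\sum_e\operatorname{sgn}(e-x)\,a_t(e). \tag{6}$$
Then $S_t(e^+)-S_t(e^-)=r_0(e)-2a_t(e)=r_t(e)$. So $S_t(X_t)$ has the same jumps as the piecewise constant process $M$.

By (4), $\dot a_t(e)$ vanishes except at the two edges $e=X_t\pm h/2$, where it equals
$$q^\pm_t=\frac1{2L_t(X_t)^2\,L_t(X_t\pm h)} .$$
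Therefore $\dot U=q^++q^-\in(0,K^3]$, and for every site $x$,
$$\dot S_t(x)=\begin{cases}\operatorname{sgn}(X_t-x)\,\dot U(t),&x\ne X_t,\\ q^+_t-q^-_t,&x=X_t.\end{cases} \tag{7}$$
In both cases $|\dot S_t(x)|\le\dot U(t)$. Adding the jumps of $S_t(X_t)$ to its motion between jumps gives
$$S_t(X_t)=M_t+\int_0^t(q^+_s-q^-_s)\,ds. \tag{8}$$
Since $|S_0(x)|\ge K^{-2}|x|$ and $|S_t-S_0|\le U(t)$, it follows that
$$|X_t|\le K^2\big(|M_t|+2U(t)\big). \tag{9}$$

**Lemma 3.** *Almost surely $U^h(\infty)=\infty$. As $h\to0$, the process $B^h=M^h\circ(U^h)^{-1}$ converges in law to standard Brownian motion.*

*Proof.* On the event $\{U(\infty)<\infty\}$ the local martingale $M$ converges almost surely, so $X$ is bounded by (9). Some site $x$ is then occupied for an infinite time, while some site $y$ is never visited. This forces $D(x,y)=\infty$, which has probability zero by (5) and the triangle inequality.

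So $U^{-1}(u)$ is a finite stopping time for each $u$, and $M$ stopped at this time is bounded in $L^2$. By optional stopping, $B^h_u$ and $(B^h_u)^2-u$ are martingales. The jumps of $B^h$ are at most $K^2h$, so the martingale central limit theorem applies. ∎

## 5. Passing to the limit

By Lemmas 2 and 3, every sequence $h\to0$ has a subsequence along which $(\ell^h,B^h)$ converges in law to a pair $(\ell^*,B)$. Here $\ell^*$ is continuous and $B$ is a Brownian motion. By Skorokhod's representation theorem we may assume that the convergence is almost sure and locally uniform. The field $\ell^h$ determines $X^h$ through (4), so all the discrete objects and identities carry over to the new probability space.

It suffices to show that, along this subsequence, $(X^h,L^h)$ converges almost surely and locally uniformly to the LRM driven by $B$. The argument is pathwise. We already know that
$$L^h\to L^*:=\varphi\,e^{\ell^*}\quad\text{locally uniformly.}$$

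**Step 1: the clock and the scale function converge.** Fix $t_0$. We have $U^h(t_0)\le K^3t_0$ and $M^h=B^h\circ U^h$. By (9), all the paths $X^h$ therefore stay in one compact interval up to time $t_0$. So the sums defining $U^h$ and $S^h-S^h_0$ are Riemann sums over a fixed compact interval. As $t_0$ is arbitrary, we obtain, locally uniformly in $(t,x)$,
$$U^h(t)\to U^*(t):=\frac12\int\big(\varphi(z)^{-2}-L^*_t(z)^{-2}\big)\,dz,$$
$$S^h_t(x)\to S^*_t(x):=\sigma(x)+\frac12\int\operatorname{sgn}(z-x)\big(\varphi(z)^{-2}-L^*_t(z)^{-2}\big)\,dz .$$
Differentiating in $x$ gives
$$(S^*_t)'=(L^*_t)^{-2}. \tag{10}$$
For $t\le t_0$ we have $L^*_t=\varphi$ outside a fixed compact interval. Hence this derivative is bounded away from zero on $[0,t_0]\times\mathbb R$.

**Step 2: the position converges.** The fields $L^h\ge K^{-1}$ converge locally uniformly to a continuous function, and $X^h$ stays in a compact interval. Hence $q^{h,+}-q^{h,-}\to0$ uniformly on $[0,t_0]$. By (8) and Step 1, $S^*_t(X^h_t)\to B_{U^*(t)}$ uniformly on $[0,t_0]$. The lower bound on $(S^*_t)'$ now gives
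$$X^h_t\to X^*_t:=(S^*_t)^{-1}\big(B_{U^*(t)}\big) \tag{11}$$
uniformly on $[0,t_0]$, and $X^*$ is continuous. It follows that $q^{h,\pm}_t\to\frac12L^*_t(X^*_t)^{-3}$ uniformly on $[0,t_0]$, so
$$U^*(t)=\int_0^tL^*_s(X^*_s)^{-3}\,ds. \tag{12}$$

**Step 3: the limit is the LRM.** Fix $x\in\mathbb R$. By (12), $U^*$ is continuous and strictly increasing, so we may define $Y$ on $[0,U^*(\infty))$ by $Y_{U^*(t)}=S^*_t(x)$. Then $Y_0=\sigma(x)$. Also $Y$ is $1$-Lipschitz, because $|\dot S^h|\le\dot U^h$.

Suppose that $X^*$ avoids $x$ on a time interval $[s,t]$. For small $h$, the path $X^h$ then stays on the same side of $x$ as $X^*$ on that interval, at distance more than $h$. Integrating (7) and letting $h\to0$ gives
$$S^*_t(x)-S^*_s(x)=\operatorname{sgn}(X^*_s-x)\,\big(U^*(t)-U^*(s)\big).$$
By (11), $X^*_s-x$ has the same sign as $B_{U^*(s)}-S^*_s(x)$. Hence
$$\dot Y_u=\operatorname{sgn}(B_u-Y_u)\quad\text{whenever }Y_u\ne B_u. \tag{13}$$

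Equation (13) has at most one $1$-Lipschitz solution with a given initial value. Indeed, let $Y$ and $\tilde Y$ be two such solutions. Wherever $Y>\tilde Y$, either $Y>B$ and $Y$ has slope $-1$, or $\tilde Y<B$ and $\tilde Y$ has slope $+1$. So $(Y-\tilde Y)^+$ is nonincreasing, and by symmetry so is $(\tilde Y-Y)^+$.

By (2), $u\mapsto\Psi_u(\sigma(x))$ is such a solution. We conclude that
$$S^*_t=\Psi_{U^*(t)}\circ\sigma .$$
Comparing (10) and (11) with (3) gives $L^*_t=\lambda_{U^*(t)}$ and $X^*_t=\eta_{U^*(t)}$. Finally, by (12),
$$T(U^*(t))=\int_0^tL^*_s(X^*_s)^3\,dU^*(s)=t .$$
Thus $(X^*,L^*)$ is the LRM driven by $B$, with its occupation profile. This proves the theorem when $K^{-1}\le\varphi\le K$.

## 6. General initial profiles

Now let $\varphi$ be any profile as in Section 1.1.

**The LRM is defined for all times.** Since $\sigma$ is onto, $\eta$ is a continuous path on $[0,\infty)$. We must show that $T(\infty)=\infty$.

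Put $g_u=\Psi_u(1)-\Psi_u(0)$ and $V_u=B_u-\Psi_u(0)$. By (2), $g$ is nonincreasing and
$$0<g_u\le1-2\int_0^u\mathbf 1_{\{0<V_v<g_v\}}\,dv .$$
The process $V$ solves $dV=dB-\operatorname{sgn}(V)\,du$. This diffusion is recurrent, because its scale function $z\mapsto\int_0^ze^{2|w|}dw$ maps onto $\mathbb R$. So it almost surely spends infinite time in every interval $(0,\varepsilon)$, and therefore $g_u\to0$.

Let $c>0$ be the minimum of $(\varphi\circ\sigma^{-1})^3$ on $[0,1]$. The occupation formula and Jensen's inequality give
$$T(u)\ge c\int_0^1\!\!\int_0^u\frac{d_v\Lambda_v(y)}{(1-2\Lambda_v(y))^{3/2}}\,dy=c\int_0^1\big(\Psi'_u(y)^{-1/2}-1\big)\,dy\ge c\,\big(g_u^{-1/2}-1\big).$$
The right side tends to infinity.

**Localisation.** Fix $t_0$. Write $Z^h=(X^h,L^h-L^h_0)$ and $Z=(X,L-\varphi)$, restricted to times in $[0,t_0]$. For $A>0$, let $\varphi_A$ be the continuous function that equals $\varphi$ on $[-A-1,A+1]$ and is constant on each of the two remaining half-lines. Define $Z^h_A$ and $Z_A$ in the same way from $\varphi_A$. By Section 5, $Z^h_A\to Z_A$ in law.

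Let $O_A$ be the open set of trajectories whose position satisfies $\sup_{t\le t_0}|X_t|<A$. Until the position leaves $(-A,A)$, replacing $\varphi$ by $\varphi_A$ changes neither the jump rates (1) nor the processes $\eta$, $\lambda-\varphi$ and $T$. So the laws of $Z^h$ (on $\{\zeta^h>t_0\}$) and $Z^h_A$ agree on $O_A$, and so do the laws of $Z$ and $Z_A$. For every open set $G$ of trajectories, the portmanteau theorem gives
$$\liminf_{h\to0}\mathbb P(\zeta^h>t_0,\ Z^h\in G)\ge\liminf_{h\to0}\mathbb P(Z^h_A\in G\cap O_A)\ge\mathbb P(Z\in G\cap O_A).$$

Since $X$ is continuous on $[0,t_0]$, the right side tends to $\mathbb P(Z\in G)$ as $A\to\infty$. Taking $G$ to be the whole space shows that $\mathbb P(\zeta^h>t_0)\to1$. The inequality for all open $G$ shows that $Z^h\to Z$ in law. As $L^h_0\to\varphi$ locally uniformly, the theorem follows. ∎
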